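# A sharp criterion for anomalous dispersion in the single and coupled Ostrovsky equations for internal waves in a shear flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** A background current can reverse the sign of the rotation term in the Ostrovsky equation for internal waves, and so permit steady wave packets. The known examples are layered flows that are Kelvin–Helmholtz unstable. We determine exactly when the reversal is possible for arbitrary profiles of density and current without critical levels. Let $J$ be a lower bound for the Richardson number, and $R$ an upper bound for the ratio of the extreme wave speeds relative to the current. In the Boussinesq approximation the reversal is possible if and only if $J<3$ and $R$ exceeds an explicit function $R_c(J)$. Above this curve, all four sign combinations in the coupled Ostrovsky equations occur in smooth flows, including flows that satisfy the Miles–Howard stability condition. Below it, neither branch of the coupled dispersion relation has a turning point of the phase speed.

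## I. INTRODUCTION

Weakly nonlinear long internal waves that travel for several inertial periods are usually modelled by the Ostrovsky equation, see Ostrovsky [1] and the reviews [2, 3]. In a frame moving with the linear long wave speed $c$ it reads

$$
\{A_t+\nu AA_x+\lambda A_{xxx}\}_x=\gamma A. \tag{1}
$$

Let $\rho_0(z)$ be the background density, $N^2=-g\rho_{0z}/\rho_0\ge0$, $u_0(z)$ the current, and $W=c-u_0$, which is assumed not to vanish. The modal function solves

$$
(\rho_0W^2\phi_z)_z+\rho_0N^2\phi=0,\qquad \phi(-h)=0,\qquad W^2\phi_z=g\phi\ \text{ at } z=0. \tag{2}
$$

For a current maintained by a body force, Alias, Grimshaw and Khusnutdinova [4, 5] obtained the following coefficients (see also Grimshaw [6]):

$$
I=2\!\int\!\rho_0W\phi_z^2\,dz,\quad I\nu=3\!\int\!\rho_0W^2\phi_z^3\,dz,\quad I\lambda=\!\int\!\rho_0W^2\phi^2\,dz,\quad I\gamma=f^2G, \tag{3}
$$

$$
G=\int\rho_0\Phi\phi_z\,dz,\qquad \Phi=\phi_z-\frac{(\rho_0u_0)_z}{\rho_0W}\,\phi. \tag{4}
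$$

Here $f$ is the Coriolis parameter and the integrals extend over the depth. Thus $\lambda\gamma$ has the sign of $G$.

Without a current $G>0$ and the dispersion is called normal. There are then no steady solitary waves, see Leonov [7] and Galkin and Stepanyants [8], and an initial pulse evolves into an unsteady packet, see Grimshaw and Helfrich [9]. When $G<0$ the dispersion is anomalous and steady packets exist. They have been studied by Obregon and Stepanyants [10], Whitfield and Johnson [11], and Posukhovskyi and Stefanov [12], among others.

Two modes can have nearly equal speeds $c_1>c_2$, as Eckart [13] showed for a fluid with two ducts. Then (1) is replaced by the coupled Ostrovsky equations [4, 5],

$$
I_iA_{it}+\sum_j\left(E_{ij}A_{jx}+\Lambda_{ij}A_{jxxx}-f^2G_{ij}B_j\right)+\sum_{j,k}n_{ijk}A_jA_{kx}=0,\qquad B_{jx}=A_j. \tag{5}
$$

Here $i,j,k=1,2$, $W=c_1-u_0>0$, $E=\mathrm{diag}\,(0,I_2(c_2-c_1))$, $I_i$ is given by (3) with $\phi=\phi_i$, and

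$$
\Lambda_{ij}=\!\int\!\rho_0W^2\phi_i\phi_j\,dz,\quad G_{ij}=\!\int\!\rho_0\Phi_i\phi_{jz}\,dz,\quad n_{ijk}=3\!\int\!\rho_0W^2\phi_{iz}\phi_{jz}\phi_{kz}\,dz. \tag{6}
$$

The scaled rotation coefficients $\beta,\mu$ of [5] are positive multiples of $G_{11},G_{22}$. The sign combinations $(+,+)$, $(+,-)$, $(-,+)$, $(-,-)$ are there called Cases A, B, C, D.

The principal finding of [5] is that a current can produce all four cases. This was shown for three homogeneous layers, where a mode is anomalous if $W$ changes by a factor greater than $e^2\approx7.39$ across its interface. That flow is Kelvin–Helmholtz unstable, and its value of $G$ rests on a convention for multiplying a $\delta$-function by a discontinuous function. The authors suggested that other profiles would behave similarly. They also left open whether the phase speeds can have more turning points than their typical dispersion curves show. Recent papers still rely on these examples [14], and Fariello, Soares and Stepanyants [15] regard the application to internal waves as only a possibility. We know of no general criterion for the sign of $G$.

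In Section II we obtain a lower bound for $G$, construct flows showing that it is optimal, and extend the analysis to thin interfaces and to the matrix $G_{ij}$. Section III treats the linear dispersion relation of (5), and Section IV contains a discussion.

To state the results, we say that a mode is of *class* $(J,R)$, where $J\ge0$ and $R>1$, if

$$
N^2\ge Ju_{0z}^2\ \text{ throughout the depth},\qquad \max|W|\le R\min|W|. \tag{7}
$$

We show that in the Boussinesq approximation, **an anomalous mode of class $(J,R)$ exists if and only if $J<3$ and $R>R_c(J)$**, where

$$
\log R_c(J)=\frac1{1+J}\left\{\frac{\log3}{2}-\frac{\pi\sqrt J}{2}+\sqrt{\frac{J}{3-J}}\left(\pi+2\arcsin\sqrt{\frac J3}\right)\right\}. \tag{8}
$$

Whenever these inequalities hold, each of Cases A–D occurs for the first two modes of a smooth flow with $N>0$. Both modes are of class $(J,R)$, and their speeds can be arbitrarily close. If instead $J\ge3$, or if $0<J<3$ and $R<R_c(J)$, sufficiently close modes always give Case A, with no turning point of either phase speed.

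## II. COUPLED OSTROVSKY EQUATIONS

We take $N^2$ bounded and $u_0$ Lipschitz continuous. Reversing the signs of $c$ and $u_0$ leaves $G$ unchanged, so we assume $W>0$. By the Boussinesq approximation we mean that $\rho_0=1$ except in $N^2$, and that the upper boundary is rigid, $\phi(0)=0$. It is used from subsection B onwards.

### A. Lower bound for the rotation coefficient

Put $\sigma=\log W$. Then (4) gives $G=P+X+Y$, where

$$
P=\!\int\!\rho_0\phi_z^2\,dz,\qquad X=\!\int\!\rho_0\sigma_z\phi\phi_z\,dz,\qquad Y=\!\int\!\frac{\rho_0N^2u_0}{gW}\phi\phi_z\,dz.
$$

The term $Y$ is absent in the Boussinesq approximation. Without a current $G/P=1$.

The modal equation implies

$$
(\rho_0\phi\phi_z)_z=\rho_0\left(\phi_z^2-2\sigma_z\phi\phi_z-\frac{N^2\phi^2}{W^2}\right). \tag{9}
$$

The quantity $\rho_0\phi\phi_z$ vanishes at a rigid boundary, and equals $\rho_0g\phi^2/W^2\ge0$ at a free surface. Hence

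$$
P-2X\ge Q,\qquad Q=\int\frac{\rho_0N^2\phi^2}{W^2}\,dz, \tag{10}
$$

with equality for a rigid lid.

We now multiply (9) by a weight chosen to complete a square. This is the device behind Picone's identity, and it is close in spirit to Howard's proof of the Richardson number criterion [17]. What is particular here is that the weight is a function of $W$. Define

$$
F(w)=a+2w-2\sqrt{Jw(1-w)},\qquad L(a,J)=\int_0^1\frac{dw}{F(w)}. \tag{11}
$$

With $w=(1-\cos\vartheta)/2$ we have $F=a+1-\cos\vartheta-\sqrt J\sin\vartheta$. So $F>0$ on $[0,1]$ precisely when

$$
a>a_J=\sqrt{1+J}-1 .
$$

On this range $L$ is continuous, strictly decreasing in $a$, and tends to $0$ as $a\to\infty$. It tends to infinity as $a\to a_J$, because $F$ then acquires a double interior zero if $J>0$, and becomes $2w$ if $J=0$. Therefore

$$
L(a,J)=\log R \tag{12}
$$

has a unique root $a=a(J,R)>a_J$, which depends continuously on $J\ge0$. From now on $a$ denotes this root.

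Let $w$ be any function of $\sigma$ with values in $[0,1]$ that satisfies $dw/d\sigma=F(w)$. By (9),

$$
(\rho_0w\phi\phi_z)_z=\rho_0\left\{w\phi_z^2+(F-2w)\sigma_z\phi\phi_z-\frac{wN^2\phi^2}{W^2}\right\}.
$$

Since $a-F+2w=2\sqrt{Jw(1-w)}$ and $\sigma_z^2=u_{0z}^2/W^2$, it follows that

$$
\begin{aligned}
\rho_0(\phi_z^2+a\sigma_z\phi\phi_z)-(\rho_0w\phi\phi_z)_z
={}&\rho_0\left(\sqrt{1-w}\,\phi_z+\sqrt{Jw}\,\sigma_z\phi\right)^2\\
&+\rho_0w\,(N^2-Ju_{0z}^2)\frac{\phi^2}{W^2}.
\end{aligned} \tag{13}
$$

For a mode of class $(J,R)$, define $w$ by

$$
\int_0^w\frac{dw'}{F(w')}=\sigma-\min\sigma .
$$

By (7) and (12), this gives $0\le w\le1$ at every depth, whether or not the current is monotone. The right-hand side of (13) is then non-negative, and so is the boundary term. Integration yields

$$
P+aX\ge0. \tag{14}
$$

Combining (10) and (14) gives $Q\le(1+2/a)P$. The Cauchy–Schwarz inequality gives $|Y|\le\chi\sqrt{PQ}$, where $\chi=\max(N|u_0|/g)$. Thus every mode of class $(J,R)$ satisfies

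$$
\frac GP\ \ge\ 1-\frac1{a(J,R)}-\chi\sqrt{1+\frac2{a(J,R)}}. \tag{15}
$$

This holds for the full problem (2), with a free surface or a rigid lid. The last term is absent in the Boussinesq approximation. For $N=10^{-2}\,\mathrm{s^{-1}}$ and $|u_0|=1\,\mathrm{m\,s^{-1}}$, $\chi$ is about $10^{-3}$.

### B. The critical curve

In the Boussinesq approximation, (15) excludes $G<0$ when $a\ge1$, and gives $G>0$ when $a>1$. If $J\ge3$, then $a>a_J\ge1$ for every $R$. So **a flow whose Richardson number is everywhere at least $3$ has only normal modes.**

If $J<3$, then $a\ge1$ is equivalent to $\log R\le L(1,J)$. The substitution $w=t^2/(1+t^2)$ gives

$$
\begin{aligned}
L(1,J)&=\int_0^\infty\frac{2t\,dt}{(1+t^2)(3t^2-2\sqrt J\,t+1)}\\
&=\frac1{1+J}\int_0^\infty\left\{\frac{3t+\sqrt J}{3t^2-2\sqrt J\,t+1}-\frac{t+\sqrt J}{1+t^2}\right\}dt .
\end{aligned}
$$

The logarithmic parts of the last integral contribute $\tfrac12\log3$. The remaining parts are $-\pi\sqrt J/2$ and

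$$
2\sqrt J\int_0^\infty\frac{dt}{3t^2-2\sqrt J\,t+1}=\sqrt{\frac J{3-J}}\left(\pi+2\arcsin\sqrt{\frac J3}\right).
$$

Hence $L(1,J)=\log R_c(J)$, with $R_c$ given by (8). This proves the necessity part of the criterion. Table I gives some values.

**Table I.** Values of formula (8).

| $J$ | $0$ | $1/4$ | $1$ | $2$ | $\to3$ |
|---|---|---|---|---|---|
| $R_c$ | $\sqrt3$ | $2.03$ | $2.82$ | $6.20$ | $\to\infty$ |
| $1-1/R_c$ | $0.42$ | $0.51$ | $0.64$ | $0.84$ | $\to1$ |

We shall use the Prüfer form of the modal problem, see [18]. With $p=W^2\phi_z$, $\phi=r\sin\theta$ and $p=r\cos\theta$,

$$
\theta_z=W^{-2}\cos^2\theta+N^2\sin^2\theta,\qquad\theta(-h)=0. \tag{16}
$$

Mode $n$ has $n-1$ interior zeros and is determined by $\theta(0)=n\pi$. For $c>\max u_0$, the angle at any level above the bottom decreases strictly with $c$. It depends continuously on $N^2$ in $L^1$ and on $W$ in the uniform norm. A mode therefore persists under small changes of the flow in these norms, and $c$, $\phi$, $p$ vary continuously, the last two uniformly.

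Equation (16) also gives a test that does not require $c$. Let $c_0$ be the speed of mode $n$ for the same $N$ without a current. If $W<c_0$ everywhere, comparison in (16) would give $\theta(0)>n\pi$. Hence $\max W\ge c_0$. Since $\min W=\max W-(\max u_0-\min u_0)$, an anomalous mode requires

$$
\max u_0-\min u_0>\left(1-\frac1{R_c(J)}\right)c_0. \tag{17}
$$

### C. Ducts that approach the bound

By a *duct* we mean a layer $0<\xi<d$, where $\xi$ is the distance from a rigid boundary, with $u_0(d)=0$. Its mode satisfies $\phi(0)=0$, $p(d)=0$ and $\phi>0$ for $0<\xi\le d$, where now $p=W^2\phi_\xi$. The integrals $P,X,G$ are taken over the duct. They are unchanged by the reflection $z\to-z$, so a duct can be placed at either boundary.

We use dimensionless variables in which the duct mode has speed $1$. A normal duct is given by $u_0=0$, $N=\pi/2$, $d=1$ and $\phi=\sin(\pi\xi/2)$. For it $G=P>0$.

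We next construct a sheared duct for which the right-hand side of (13) nearly vanishes. Fix $J>0$, $R>1$ and $0<\varepsilon<1/2$, and put

$$
q(w)=\sqrt{\frac{Jw}{1-w}},\qquad R_\varepsilon=\exp\int_\varepsilon^{1-\varepsilon}\frac{dw}{F}<R .
$$

The duct has three layers, and $u_0=1-W$ in each.

**Layer 1.** For $0<\xi<1$, take $N=0$, $W=R_\varepsilon$ and $\phi=\xi$.

**Layer 2.** This layer is parametrised by $w$, which decreases from $1-\varepsilon$ to $\varepsilon$:

$$
\begin{aligned}
\log W&=\int_\varepsilon^w\frac{dw'}F, &\qquad \log\phi&=\int_w^{1-\varepsilon}\frac{q\,dw'}{F},\\
\log\frac p{R_\varepsilon^2}&=-\int_w^{1-\varepsilon}\frac{J\,dw'}{qF}, & \xi&=1+\int_w^{1-\varepsilon}\frac{qW^2\phi}{pF}\,dw'.
\end{aligned} \tag{18}
$$

Dividing each $w$-derivative by $d\xi/dw$ gives

$$
\phi_\xi=\frac p{W^2},\qquad \phi_\xi+q\sigma_\xi\phi=0,\qquad p_\xi=-JW_\xi^2\,\phi. \tag{19}
$$

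So the modal equation holds with $N^2=Ju_{0\xi}^2$, and both terms on the right of (13) vanish. At the end of this layer $W=1$, and the values $\phi_e,p_e$ of $\phi,p$ obey

$$
1<\phi_e<\exp\int_0^1\frac{q\,dw}{F}<\infty,\qquad 0<p_e<R^2 .
$$

These bounds do not depend on $\varepsilon$.

**Layer 3.** This layer has thickness $\varepsilon$ and $W=1$. Its constant buoyancy frequency is fixed by $N\tan N\varepsilon=p_e/\phi_e$ with $N\varepsilon<\pi/2$. Then

$$
\phi=\phi_e\,\frac{\cos N(d-\xi)}{\cos N\varepsilon}
$$

matches $\phi_e$ and $p_e$, and has $p(d)=0$. In this layer $0\le\phi_\xi\le p_e$, and integration by parts gives $\int N^2\phi^2d\xi=p_e\phi_e+\int\phi_\xi^2d\xi$.

The functions $W,\phi,p$ are continuous, the current is monotone, and $N^2\ge Ju_{0\xi}^2$ throughout. Now integrate (13) over the duct, with $w=1-\varepsilon$ in layer 1 and $w=\varepsilon$ in layer 3. The boundary terms vanish. The three layers contribute $\varepsilon$, $0$, and at most $\varepsilon(p_e^2+p_e\phi_e)$. Hence $P+aX=O(\varepsilon)$. Layer 1 alone gives $P\ge1$, so

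$$
\frac GP=1-\frac1{a(J,R)}+O(\varepsilon). \tag{20}
$$

If $J<3$ and $R>R_c(J)$, then $a<1$ and the duct is anomalous for small $\varepsilon$. For $J=0$ we use the same construction with a small $J'>0$. This is legitimate because class $(J',R)$ is contained in class $(0,R)$, and $a(J',R)\to a(0,R)$.

### D. Two-duct flow with shear

As in the three-layer model of [5], we separate two ducts by a deep homogeneous layer at rest, of thickness $H$. Duct I lies at the bottom and duct II at the top. Each may be either of the ducts of subsection C.

To detune them, replace $N(\xi),u_0(\xi)$ in duct II by $N(\xi/\ell),\ell u_0(\xi/\ell)$, where $\ell<1$ is close to $1$. The speed of its mode becomes $\ell$. Its Richardson number and the ratio $G/P$ are unchanged.

For a trial speed $c$, solve the modal equation in each duct with $\phi=0$ at the wall. Let $m_{\rm I}(c)$ and $m_{\rm II}(c)$ be the values of $p/\phi=\cot\theta$ at the inner edges. For $\ell$ close to $1$, there is a neighbourhood of $[\ell,1]$ on which these functions are continuous and strictly increasing, and on which $\phi$ has no zero inside either duct. Moreover $m_{\rm I}(1)=m_{\rm II}(\ell)=0$.

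In the middle layer $\phi$ is linear, with end values $\phi_{\rm I},\phi_{\rm II}$. With $\kappa=c^2/H$, continuity of $\phi$ and $W^2\phi_z$ gives

$$
(m_{\rm I}+\kappa)\phi_{\rm I}=\kappa\phi_{\rm II},\qquad(m_{\rm II}+\kappa)\phi_{\rm II}=\kappa\phi_{\rm I}. \tag{21}
$$

The determinant $m_{\rm I}m_{\rm II}+\kappa(m_{\rm I}+m_{\rm II})$ tends uniformly to $m_{\rm I}m_{\rm II}$ as $H\to\infty$, and this limit changes sign at $c=1$ and at $c=\ell$. So there are roots $c_1\to1$ and $c_2\to\ell$.

- At $c_1$ we have $\phi_{\rm II}/\phi_{\rm I}=\kappa/(m_{\rm II}+\kappa)\to0^+$. The modal function has no interior zero, so it is mode 1.
- At $c_2$ we have $\phi_{\rm I}/\phi_{\rm II}=\kappa/(m_{\rm I}+\kappa)\to0^-$. The modal function has one interior zero, so it is mode 2.

Normalise each mode to $1$ at the inner edge of its own duct. As $H\to\infty$ it converges in $C^1$ to the duct mode there, and to zero in the other duct. In the middle layer $\phi_z=O(1/H)$ and $\sigma_z=0$, so that layer contributes $O(1/H)$ or less to $P$, $I_i$, $G_{ij}$ and $n_{ijk}$. The limits are therefore as follows.

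- $G_{11}$ and $G_{22}$ tend to the values of $G$ in ducts I and II. For $G_{22}$ there is an error $O(1-\ell)$, because (6) uses a common $W$.
- $G_{12}$, $G_{21}$ and the mixed coefficients $n_{112}$, $n_{122}$ tend to zero.
- $n_{111}$ and $n_{222}$ have nonzero limits, because $\phi_\xi>0$ inside each duct.
- $\Lambda_{12}^2/(\Lambda_{11}\Lambda_{22})\to1/4$, because the linear profiles in the middle layer dominate these integrals.

This is the structure of the system simulated in [5]. Also,

$$
\frac{\max(c_i-u_0)}{\min(c_i-u_0)}\le1+\frac{R_\varepsilon-1}{c_i}<R
$$

when $\ell$ is close to $1$ and $H$ is large. So both modes are of class $(J,R)$.

It remains to smooth the profiles. Extend $N$ and $u_0$ by constants beyond the boundaries, convolve both with a narrow non-negative smooth kernel, and add a small positive constant to $N$. The inequality $N\ge\sqrt J\,|u_{0z}|$ is preserved by these operations, and so is monotonicity of $u_0$.

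As the smoothing is removed, $N^2$ and $u_{0z}$ converge in $L^1$, and $u_0$ converges uniformly. By the continuity noted after (16), the two modes and all their coefficients converge. Every strict inequality obtained above therefore holds for some $C^\infty$ flow with $N>0$.

Two conclusions follow. First, take duct I sheared and duct II unsheared. Then (15) and (20) give

$$
\inf_{\text{class }(J,R)}\frac GP=1-\frac1{a(J,R)}. \tag{22}
$$

The infimum is approached by the first mode of smooth flows with monotone currents. Resonance is not needed for this: any $\ell\in(0,1)$ will do, since $m_{\rm II}(c)>0$ for all $c>\ell$. This proves the sufficiency part of the criterion.

Second, let $J<3$ and $R>R_c(J)$. Each duct can independently be made normal or anomalous. Choosing first $\varepsilon$, then $\ell$, then $H$, and finally the smoothing, we obtain **each of Cases A, B, C and D in a smooth flow with Richardson number at least $J$, with $c_1-c_2$ as small as desired.**

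### E. Thin interfaces

We can now examine the layered formula of [5]. Consider a duct consisting of a homogeneous layer of depth $h_1$ and current $U_1<0$, followed by an interface of thickness $\delta$. Inside the interface let

$$
N^2=\frac{g'}{\delta}\,\Theta'(\zeta),\qquad u_0=U(\zeta),\qquad\zeta=\frac{\xi-h_1}{\delta}.
$$

Here $\Theta$ is non-decreasing from $0$ to $1$, $U$ is non-decreasing from $U_1$ to $0$, and $U_1+\sqrt{g'h_1}>0$.

Take $\phi=\xi/h_1$ in the homogeneous layer. Since $\int N^2d\xi=g'$, Gronwall's inequality bounds $\phi$ and $p$ in the interface uniformly in $\delta$. Hence $\phi=1+O(\delta)$ there, and

$$
p(h_1+\delta)=\frac{(c-U_1)^2}{h_1}-g'+O(\delta).
$$

As $\delta\to0$ we obtain $c\to U_1+\sqrt{g'h_1}$, $P\to1/h_1$, and $Q\to g'\int(c-U)^{-2}d\Theta$. Equality holds in (10) for a duct, so $G=(3P-Q)/2$. Therefore

$$
h_1G\ \to\ \frac12\left\{3-\int_0^1\frac{(c-U_1)^2}{(c-U)^2}\,d\Theta\right\}. \tag{23}
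$$

Put $S=(c-U_1)/c>1$. The value used in [5] is $h_1G=1-\tfrac12\log S$. The limit (23), however, depends on the internal structure of the interface, as Table II shows.

**Table II.** Limits of $h_1G$ for three interfaces with the same jumps.

| Position of the shear | Limit of $h_1G$ | Anomalous for |
|---|---|---|
| On the deep side of the density change | $1$ | no $S$ |
| Same profile as the density, $U=U_1(1-\Theta)$ | $(3-S)/2$ | $S>3$ |
| On the shallow side of the density change | $(3-S^2)/2$ | $S>\sqrt3$ |

Thus the jumps alone determine neither the size nor the sign of $\gamma$. The logarithmic value lies between the two extremes, but it is not a general thin-interface limit.

For identical profiles the threshold is $U_1/\sqrt{g'h_1}<-2/3$, in place of $-0.865$. The examples of Cases B and C in [5] have $S\approx5.1$ and $S\approx7.1$ at the interfaces treated there as normal. With identical density and current profiles, both examples would belong to Case D.

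### F. The rotation matrix

For a general flow the off-diagonal coefficients $G_{12},G_{21}$ need not be small, so the signs of $G_{11},G_{22}$ do not suffice. Let $J>0$ and let mode 1 be of class $(J,R)$. Put

$$
W_2=c_2-u_0>0,\qquad e(z)=\frac{W_2^2}{W^2}-1,\qquad\eta=\max|e|\le\frac12 .
$$

The number $\eta$ measures the detuning. Normalise the modes by $\int\phi_{iz}^2\,dz=1$. Below, $C$ denotes constants depending only on $J$ and $R$.

Write $p_1=W^2\phi_{1z}$ and $p_2=W_2^2\phi_{2z}$. Then $\int N^2\phi_i^2\,dz=\int p_i\phi_{iz}\,dz$, and (7) gives

$$
\int\sigma_z^2\phi_i^2\,dz\le\frac1J\int\frac{N^2\phi_i^2}{W^2}\,dz\le\frac{3R^2}{2J}. \tag{24}
$$

The function $D=p_1\phi_2-p_2\phi_1$ vanishes at both boundaries, and satisfies

$$
D_z=-eW^2\phi_{1z}\phi_{2z},\qquad\phi_{1z}\phi_2-\phi_{2z}\phi_1=\frac D{W^2}+e\phi_1\phi_{2z}.
$$

Using $\sigma_z/W^2=-\tfrac12(W^{-2})_z$ and integrating by parts, we find

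$$
G_{21}-G_{12}=\int e\left(\sigma_z\phi_1-\tfrac12\phi_{1z}\right)\phi_{2z}\,dz,\qquad|G_{21}-G_{12}|\le C\eta. \tag{25}
$$

Terms of order $\eta$ were already neglected when a common $W$ was used in (6). So the rotation matrix is symmetric to the accuracy of (5). We denote its symmetric part by $\mathsf G$.

Next let $\psi=b_1\phi_1+b_2\phi_2$, so that $b^T\mathsf Gb=P[\psi]+X[\psi]$. Since $\int D_z\,dz=0$ and $c_1\ne c_2$,

$$
\int(W+W_2)\phi_{1z}\phi_{2z}\,dz=0 .
$$

The weight $W+W_2$ varies by a factor less than $2R$. Hence $P[\psi]\ge|b|^2/(2R)$.

The combination $p=b_1p_1+b_2p_2=W^2(\psi_z+b_2e\phi_{2z})$ satisfies $p_z=-N^2\psi$ exactly. Repeat the derivation of (13) with $w\psi p/W^2$ in place of $w\phi\phi_z$. The same two non-negative terms appear, together with the remainder

$$
-\{(F-2w)\sigma_z\psi+w\psi_z\}\,b_2e\phi_{2z}.
$$

By (24), its integral is at most $C\eta|b|^2$ in modulus. Thus $P[\psi]+aX[\psi]\ge-C\eta|b|^2$, and for $a>1$,

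$$
b^T\mathsf Gb\ \ge\ \left\{\frac{1-1/a}{2R}-C\eta\right\}|b|^2. \tag{26}
$$

Consequently, if $J\ge3$, or if $0<J<3$ and $R<R_c(J)$, the matrix $\mathsf G$ is positive definite for all $\eta$ below a threshold depending only on $J$ and $R$.

## III. LINEAR DISPERSION RELATION

Take the rotation matrix in (5) to be $\mathsf G$, and seek linear waves proportional to $e^{ik(x-c_pt)}$. With $K=k^2$ and $\mathsf I=\mathrm{diag}(I_1,I_2)$, the phase speeds $c_{p1}\ge c_{p2}$ are the eigenvalues of the symmetric matrix

$$
M(K)=\mathsf I^{-1/2}\left(\frac{f^2\mathsf G}{K}+E-K\Lambda\right)\mathsf I^{-1/2}. \tag{27}
$$

Here $\Lambda$ is the Gram matrix of two independent functions, so it is positive definite. Both speeds therefore tend to $-\infty$ as $K\to\infty$.

For non-singular $\mathsf G$ we distinguish the cases by its signature. This agrees with the classification of [5], where $\mathsf G$ is diagonal, and with that of the flows in Section II D. No assumption of weak coupling is made.

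**Case A:** $\mathsf G$ is positive definite. Then

$$
\frac{dM}{dK}=-\mathsf I^{-1/2}\left(\frac{f^2\mathsf G}{K^2}+\Lambda\right)\mathsf I^{-1/2}
$$

is negative definite. By the minimax principle both speeds decrease strictly from $+\infty$ to $-\infty$, with negative derivative wherever they are distinct. There is no spectral gap and no turning point, for any parameter values. The additional turning points of $c_p$ that could not be excluded in [5] thus never occur in this case.

**Cases B and C:** $\mathsf G$ has one eigenvalue of each sign. As $K\to0$, $c_{p1}\to+\infty$ and $c_{p2}\to-\infty$. The upper branch takes every real value, so the system has no spectral gap. For the lower branch write

$$
Kc_{p2}(K)=\min_{|b|=1}\ b^T\mathsf I^{-1/2}\left(f^2\mathsf G+KE-K^2\Lambda\right)\mathsf I^{-1/2}b .
$$

This is a minimum of uniformly strictly concave quadratics in $K$, so it is strictly concave. The same is true of $K(c_{p2}-V)$ for every constant $V$. Each set $\{K:c_{p2}\ge V\}$ is therefore an interval, and $c_{p2}$ takes each value at most twice. Hence $c_{p2}$ increases strictly to a single maximum and then decreases strictly. Of the possibilities $1,3,5,\dots$ listed in [5] for the number of turning points on this branch, only the first occurs.

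**Case D:** $\mathsf G$ is negative definite. The preceding argument again gives exactly one extremum of $c_{p2}$. Now $c_{p1}\to-\infty$ at both ends as well. It therefore attains a maximum, and all larger speeds lie in a spectral gap.

Steady envelope packets are associated with extrema of the phase speed. By (26), such extrema are absent for sufficiently close modes when $J\ge3$, or when $0<J<3$ and $R<R_c(J)$. By Section II D, they are present in suitable smooth flows at every point above the critical curve.

## IV. SUMMARY AND DISCUSSION

We have found the best possible lower bound (22) for the normalised rotation coefficient in terms of the Richardson number and the range of the relative wave speed. Its zero set is the explicit curve (8). This replaces the layered examples of [5] by a necessary and sufficient condition on $(J,R)$, and proves the suggestion made there that other profiles give all four sign combinations. The ratio of relative speeds needed is $\sqrt3$ rather than $e^2$, and the ratio $e^2$ is already enough in some flows with Richardson number at least $2$.

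By the theorem of Miles [16] and Howard [17], a non-rotating stratified parallel flow with Richardson number everywhere at least $1/4$ has no growing normal modes. Anomalous dispersion is therefore compatible with Kelvin–Helmholtz stability, and under this condition it first becomes possible at $R\approx2.03$. By (17), the current must then vary over the depth by more than half the speed of the same mode in still water.

The anomalous flows of Section II D have $\nu\ne0$, so (1) can be rescaled to $(u_t-u_{xxx}-(u^2)_x)_x=u$. Posukhovskyi and Stefanov [12, Theorem 1] proved that this equation has an exponentially decaying travelling wave for each prescribed positive $L^2$ norm. Thus the Ostrovsky equation has steady solitary waves for smooth currents with Richardson number as close to $3$ as one wishes, and the value $3$ cannot be improved.

These results concern the asymptotic model of [4, 5], in which the current is maintained by a body force. A current in thermal wind balance requires a separate derivation, and we have not examined the effect of rotation on the stability of the basic flow. The criterion identifies the classes $(J,R)$ that contain anomalous modes; for a particular flow above the curve, $G$ must still be evaluated. The number of turning points of the group velocities, and of $c_{p1}$ in Cases B–D, remains to be determined.
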